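\documentclass{amsart}
\usepackage{parskip,hyperref}
\usepackage{mathtools,amssymb,amsthm}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof that general critical loci are integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Olechnowicz and Weinreich proved that, over any algebraically closed field and for any $n, d \ge 2$, a general degree-$d$ endomorphism of $\PP^n$ has an integral hypersurface as its critical scheme.
We give a short proof that treats all characteristics at once.
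A tuple of forms that is linear in all but two variables has a Jacobian of the same kind, and counting dimensions shows that this Jacobian is in general irreducible.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Fix an algebraically closed field $K$.
A morphism $f$ between smooth $K$-varieties of equal dimension has, in local coordinates on source and target, a square Jacobian matrix.
A change of coordinates multiplies its determinant by a unit, so these determinants cut out a closed subscheme $C_f$ of the source, the \emph{critical scheme} of $f$.

This paper concerns $C_f$ for a general endomorphism of $\PP^n$.
An endomorphism of degree $d$ is given by a tuple $F = (F_0, \ldots, F_n)$ of degree-$d$ forms in $x_0, \ldots, x_n$ without a common zero in $\PP^n$; we write $f = [F]$.
Such tuples, taken up to scalars, form a quasi-projective variety $\End^n_d$.
Our purpose is to give a simple proof of the following result.

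\begin{thm}[Olechnowicz--Weinreich {\cite[Theorem 1.1]{OW}}] \label{main}
Suppose $n, d \ge 2$.
Whatever the characteristic of $K$, the maps $f$ for which $C_f$ is an integral hypersurface form a nonempty Zariski-open subset $\mathcal{E}_{n,d}$ of $\End^n_d$.
\end{thm}

As in \cite{OW}, we describe $C_f$ by a single form, the \emph{flat Jacobian}
\begin{equation} \label{eq:J}
J^*_F := \frac{1}{x_0} \det(F, \partial_1 F, \ldots, \partial_n F),
\end{equation}
where $F$ is read as a column and $\partial_i = \partial/\partial x_i$.
Openness is then routine, and the real task is to find one tuple $F$, with or without common zeros, for which $J^*_F$ is irreducible.
Olechnowicz and Weinreich construct one by hand.
We show instead that almost any member of a suitable linear space will do.

\begin{thm} \label{linear}
Suppose $n, d \ge 2$.
Let $T$ be the vector space of tuples $(F_0, \ldots, F_n)$ of degree-$d$ forms having total degree at most $1$ in $x_2, \ldots, x_n$.
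Then $J^*_F$ is irreducible for all $F$ in a nonempty open subset of $T$.
\end{thm}

\subsection{Proof structure}
For $F \in T$, one column operation shows that $J^*_F$ also has degree at most $1$ in $x_2, \ldots, x_n$.
If it factors, one factor is therefore a form in $x_0, x_1$ alone, and $J^*_F$ vanishes on a hyperplane of the pencil spanned by $x_0$ and $x_1$.
The hyperplane $x_0 = 0$ is easily avoided.
Vanishing on $x_1 = a x_0$ imposes at least two conditions on $F$, whereas $a$ supplies only one parameter.
So for general $F \in T$ there is no factorization.

\subsection{What else is known}

\subsubsection{Characteristic zero}
Ingram--Ramadas--Silverman \cite[Theorems 14 and 15(a)]{IRS} obtained Theorem \ref{main} in characteristic $0$ when $d \ge 3$ or $n = 2$.
They show that the general $C_f$ has too few singular points to be reducible or nonreduced.
Over $\CC$, Luo--Meng \cite[Theorem 1.1]{LM} have since proved that the general $C_f$ is smooth for $n \le 3$, and that every $C_f$ is singular for $n \ge 4$.
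Smoothness in codimension $1$ cannot yield all of Theorem \ref{main}, since it can fail in characteristic $2$ (Remark \ref{char two}).
For an application of the theorem to commuting maps, see Zhang \cite{Zhang}.

\subsubsection{Scrolls}
Elements of $T$ may be viewed as linear projections of the $n$-dimensional rational normal scroll $X$ of type $(d, d-1, \ldots, d-1)$.
In these terms, the linearity of $J^*_F$ is the known fact that the ramification class $K_X + (n+1)H$, with $H$ the hyperplane class, has degree $1$ on each ruling.
Ramification divisors of projections of scrolls are studied in depth by Deopurkar--Duryev--Patel \cite{DDP}.
We will need none of that theory.

\subsubsection{Comparison to Olechnowicz--Weinreich}
We take from \cite{OW} the flat Jacobian, the reduction to a single tuple, and the idea of deducing irreducibility from linearity.
Moreover, their examples lie in $T$.
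To treat those examples, they set $x_3 = \cdots = x_n = 0$, expand the Jacobian over $\ZZ$, and find it linear in $x_2$.
They then prove its two coefficients coprime by means of a resultant--discriminant identity, using different examples according to whether $\Char K$ divides $d$ \cite[Lemma 2.4 and Proposition 5.2]{OW}.

Our contribution is to use the whole of $T$, where linearity is automatic and there are enough parameters to get coprimality from a dimension count.
This removes the design of the examples, the expansion of their Jacobians, the resultants and discriminants, the passage through $\ZZ$, and the division into cases.
We also identify $C_f$ with $V(J^*_F)$ without the Cauchy--Binet computation of \cite[\S 4.2]{OW}.
The longer argument does have a benefit that ours lacks: it leads to explicit elements of $\mathcal{E}_{n,d}$ over $\QQ$ \cite[Theorem 1.2]{OW}.

\subsection{Outline of paper}
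Section \ref{sec:prelim} lists the textbook facts we use.
Section \ref{sec:CJ} shows that $J^*_F$ cuts out the critical scheme.
Section \ref{sec:eg} proves Theorems \ref{linear} and \ref{main}.
No result from the papers discussed above is assumed.

\section{Preliminaries} \label{sec:prelim}

From now on $n, d \ge 2$ and $m := (n+1)(d-1)$.
We write $K[\mathbf{x}]_e$ for the space of forms of degree $e$ in $x_0, \ldots, x_n$.

\subsection{Facts about varieties}
We use two basic theorems \cite[Theorem II.4.9 and Exercise II.3.22]{Hartshorne}.
First, if $X$ is a projective variety, then every projection $X \times Y \to Y$ is a closed map; in particular, morphisms from $X$ to other varieties have closed image.
Second, if all fibers of a morphism of algebraic sets $Z \to Y$ have dimension at most $r$, then $\dim Z \le \dim Y + r$.

\subsection{Facts about polynomials}
Every factor of a nonzero form is a form.
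For $\Phi \in K[\mathbf{x}]_m$, the scheme $V(\Phi) \subseteq \PP^n$ is an integral hypersurface exactly when $\Phi$ is irreducible (and so, in particular, nonzero).
We also recall a classical lemma.

\begin{lem} \label{det irr}
The determinant of a square matrix of distinct indeterminates is irreducible over $K$.
\end{lem}

\begin{proof}
The determinant has degree $1$ in the entries of each row.
So if it is a product of two factors, each row contributes variables to exactly one of them, and likewise each column.
Every entry occurs in the determinant, so the row and column through an entry contribute to the same factor.
Hence all rows contribute to the same factor, and the other is constant.
\end{proof}

\section{Critical loci and Jacobians} \label{sec:CJ}

For a column $g = (g_0, \ldots, g_n)$ of rational functions in $z_1, \ldots, z_n$, put
\[
W(g) := \det\Big(g, \frac{\partial g}{\partial z_1}, \ldots, \frac{\partial g}{\partial z_n}\Big).
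\]
For any nonzero rational function $h$ we have
\begin{equation} \label{eq:scale}
W(hg) = h^{n+1} W(g),
\end{equation}
because the extra terms created by the product rule are multiples of the first column (cf.\ \cite[\S 4.3]{OW}).

\begin{propn}[cf.\ {\cite[Theorem 1.3]{OW}}] \label{Cf is VJ}
For every $F \in K[\mathbf{x}]_d^{n+1}$, formula \eqref{eq:J} defines an element $J^*_F \in K[\mathbf{x}]_m$, whose coefficients are homogeneous polynomials of degree $n+1$ in those of $F$.
If $f = [F]$ is an endomorphism, then $C_f = V(J^*_F)$ as schemes.
\end{propn}

\begin{proof}
Let $\Delta_i \in K[\mathbf{x}]_{m+1}$ be the determinant of the matrix $(F, \partial_0 F, \ldots, \partial_n F)$ with the column $\partial_i F$ deleted.
For $i \ge 1$, multiply the column $\partial_0 F$ of $\Delta_i$ by $x_0$ and substitute Euler's identity
\[
x_0 \, \partial_0 F = d \cdot F - x_1 \, \partial_1 F - \cdots - x_n \, \partial_n F.
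\]
Each term on the right except $-x_i \, \partial_i F$ is a multiple of another column, so $x_0 \Delta_i = \pm x_i \Delta_0$.
Hence $x_0$ divides $\Delta_0$, which gives the first assertion, and
\[
\Delta_i = \pm x_i J^*_F \qquad (0 \le i \le n).
\]

Now let $f = [F]$ be an endomorphism, so that the open sets $\{x_i F_j \ne 0\}$ cover $\PP^n$.
On one such set, put $g := F|_{x_i = 1}$, a column of polynomials in the $n$ remaining variables.
In affine coordinates $f$ is the map $(g_k/g_j)_{k \ne j}$.
Its Jacobian determinant is $\pm W(g/g_j)$, as we see by expanding $W(g/g_j)$ along row $j$, which is $(1, 0, \ldots, 0)$.
By \eqref{eq:scale},
\[
g_j^{n+1} \, W(g/g_j) = W(g) = \Delta_i|_{x_i = 1} = \pm J^*_F|_{x_i = 1}.
\]
Since $g_j$ is a unit on this open set, $C_f$ and $V(J^*_F)$ have the same ideal there.
\end{proof}

\section{The examples} \label{sec:eg}

\subsection{One tuple suffices}

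\begin{lem}[cf.\ {\cite[Lemma 5.1]{OW}}] \label{one suffices}
The set $\mathcal{E}_{n,d}$ is open in $\End^n_d$.
It is nonempty provided that $J^*_F$ is irreducible for some $F \in K[\mathbf{x}]_d^{n+1}$.
\end{lem}

\begin{proof}
The non-irreducible elements of $K[\mathbf{x}]_m$, including $0$, form the affine cone over the union of the images of the multiplication maps
\[
\PP(K[\mathbf{x}]_e) \times \PP(K[\mathbf{x}]_{m-e}) \to \PP(K[\mathbf{x}]_m) \qquad (0 < e < m).
\]
This cone is closed.
By Proposition \ref{Cf is VJ}, the set $O := \{[F] : J^*_F \text{ is irreducible}\}$ is therefore open in $\PP(K[\mathbf{x}]_d^{n+1})$, and $\mathcal{E}_{n,d} = O \cap \End^n_d$.

The set $\End^n_d$ is open in the same projective space, its complement being the projection of the closed set $\{([F], x) : x \in \PP^n,\ F(x) = 0\}$.
It contains $[x_0^d : \ldots : x_n^d]$.
Two nonempty open subsets of a projective space meet, so $O \ne \varnothing$ implies $\mathcal{E}_{n,d} \ne \varnothing$.
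\end{proof}

\subsection{Tuples linear in all but two variables}

\begin{proof}[Proof of Theorem \ref{linear}]
Setting $x_0 = 1$ and $x_1 = t$ identifies $T$ with the space of all
\[
F = A(t) + x_2 B_2(t) + \cdots + x_n B_n(t),
\]
where $A, B_j \in K[t]^{n+1}$ are columns with $\deg A \le d$ and $\deg B_j \le d-1$.
Let a prime denote differentiation in $t$.
Then
\[
J^*_F(1, t, x_2, \ldots, x_n)
= \det\Big(A + \sum_j x_j B_j,\ A' + \sum_j x_j B_j',\ B_2, \ldots, B_n\Big).
\]
The last $n-1$ columns clear the sum from the first column, and linearity in the second column gives
\begin{equation} \label{eq:linear}
J^*_F(1, t, x_2, \ldots, x_n) = P(t) + x_2 Q_2(t) + \cdots + x_n Q_n(t),
\end{equation}
where
\[
P := \det(A, A', B_2, \ldots, B_n), \qquad Q_j := \det(A, B_j', B_2, \ldots, B_n).
\]

In particular, the form $J^*_F$ has total degree at most $1$ in $x_2, \ldots, x_n$.
If it is a product of two nonconstant forms, then one of them lies in $K[x_0, x_1]$ and splits into linear factors.
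So whenever $J^*_F$ is reducible or zero, it is divisible by $x_0$ or by $x_1 - a x_0$ for some $a \in K$.
By \eqref{eq:linear}, one of the following then holds:
\begin{enumerate}
\item[(i)] $x_0$ divides $J^*_F$;
\item[(ii)] $P(a) = Q_2(a) = 0$ for some $a \in K$.
\end{enumerate}
As $T$ is irreducible, it is enough to show that each condition confines $F$ to a proper closed subset of $T$.

Condition (i) is closed.
It fails for $F = x_1^{d-1} \cdot (x_0, \ldots, x_n) \in T$, since $J^*_F = x_1^m$ for this tuple by \eqref{eq:scale}.

For (ii), fix $a \in K$ and use as coordinates on $T$ the coefficients of $A, B_2, \ldots, B_n$ in powers of $t - a$.
Because $n \ge 2$ and $d - 1 \ge 1$, the entries of the vectors
\[
A(a), \quad A'(a), \quad B_2'(a), \quad B_2(a), \ \ldots, \ B_n(a)
\]
are distinct members of this coordinate system.
By Lemma \ref{det irr}, both $P(a)$ and $Q_2(a)$ are irreducible polynomials on $T$.
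They are not proportional, as only the first involves $A'(a)$.
Their common zero set in $T$ therefore has dimension at most $\dim T - 2$.
This zero set is the fiber over $a$ of the closed set
\[
Z := \{(F, a) \in T \times \AA^1 : P(a) = Q_2(a) = 0\}.
\]
Hence $\dim Z \le \dim T - 1$, and the image of $Z$ in $T$, which is the locus where (ii) holds, is not dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{linear} supplies the tuple required by Lemma \ref{one suffices}.
\end{proof}

We close by justifying a comment from the Introduction; it plays no part in the proof above.

\begin{rmk} \label{char two}
If $\Char K = 2$, $n = 2$ and $d \ge 3$, then $C_f$ is never a smooth curve.
To see this, consider the rank-$4$ bundle $E$ on $\PP^2$ whose fiber at a point with local coordinates $u, v$ consists of germs of sections of $\OO(d)$ modulo $(u^2, v^2)$.
It is filtered with quotients $\OO(d)$, $\Omega^1(d)$ and $\Omega^2(d)$.
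By the Euler sequence its total Chern class is $(1 + (d-1)H)^3 (1 + (d-3)H)$, with $H$ the class of a line, so $c_2(E) = 6(d-1)(d-2) H^2 \ne 0$.
Thus $E$ has no trivial subbundle of rank $3$, and at some point a nontrivial linear combination of $F_0, F_1, F_2$ lies in $(u^2, v^2)$.
In characteristic $2$ this ideal is stable under differentiation, so it contains an entire row of $W(g)$ after a constant row operation, where $g$ is the dehomogenization of $F$.
The local equation of $C_f$ therefore vanishes to order at least $2$ at that point.
\end{rmk}

\end{document}
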